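# A short proof of global classical solvability for the growth–fragmentation–coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banasiak and Lamb proved that the growth–fragmentation–coagulation equation has unique global classical solutions for unbounded coagulation kernels dominated by the fragmentation rate. Their main tool is a moment regularization theorem for the linear semigroup. We give a short, self-contained proof that does not use it. One Lyapunov inequality, integrated in time, yields existence, uniqueness, differentiability and the global bound. The proof needs no singular integral equations, no induction over moments and no approximation of the initial data. It also works under weaker hypotheses.

## 1. The result

### 1.1 Setting

We study

$$
\partial_t f=Gf+Kf,\qquad f(0)=f_0, \tag{1}
$$

for a density $f(t,x)$ of particles of size $x>0$, where

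$$
Gu=-(ru)'-au+Bu,\qquad Bu(x)=\int_x^\infty a(y)b(x,y)u(y)\,dy,
$$

$$
Ku(x)=\frac12\int_0^x k(x-y,y)u(x-y)u(y)\,dy-u(x)\int_0^\infty k(x,y)u(y)\,dy .
$$

Write

$$
w_s(x)=(1+x)^s,\qquad n_s(y)=\int_0^y x^s b(x,y)\,dx,\qquad \langle\phi,u\rangle=\int_0^\infty\phi u\,dx .
$$

Let $X_s=L^1((0,\infty),w_s\,dx)$, with norm $\|\cdot\|_s$. Up to an equivalent norm, this is the space $X_{0,s}$ of [4].

The coefficients are measurable and nonnegative, and $k$ is symmetric, as usual. We fix $\alpha>0$ and $l\ge0$ and assume:

- **(H1)** $0<r(x)\le\bar r(1+x)$ and $1/r\in L^1_{\rm loc}(0,\infty)$.
- **(H2)** $n_1(y)=y$, $n_0(y)\le b_0(1+y^l)$, and $\limsup_{y\to\infty}n_{m_0}(y)/y^{m_0}<1$ for some $m_0>1$.
- **(H3)** $a\in L^\infty_{\rm loc}([0,\infty))$ and $a(x)/x^\alpha\to\infty$ as $x\to\infty$.
- **(H4)** $k(x,y)\le k_0w_\alpha(x)w_\alpha(y)$.

Call $s$ *admissible* if $s>\max\{1,l\}$. For such $s$ we consider $G$ in $X_s$ on the domain

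$$
D_s=\{u\in X_s:\ ru\in AC_{\rm loc}(0,\infty),\ \ (ru)',\,au\in X_s,\ \ (ru)(0+)=0\},
$$

equipped with the graph norm. This is the domain used in [4]. There the boundary condition is omitted when $\int_0^1dx/r=\infty$, but in that case it is automatic: $(ru)(0+)$ exists because $(ru)'\in L^1$, and it vanishes because $u\in L^1$. Lemma 2 shows that $G$ generates a positive $C_0$-semigroup $S(t)$ on $X_s$.

Fix an admissible $p$ and put $m=p+\alpha$. By (9) below, $K:X_m\to X_p$ is continuous. A *mild solution* of (1) on $[0,T]$ is a function $f\in C([0,T];X_m)$ such that

$$
f(t)=S(t)f_0+\int_0^tS(t-\tau)Kf(\tau)\,d\tau\quad\text{in }X_p .
$$

**Theorem.** *Assume (H1)–(H4) and let $0\le f_0\in X_m$.*

**(a)** *Problem (1) has a unique maximal mild solution $f\in C([0,T_*);X_m)$. It is nonnegative and belongs to $L^1(0,T;X_{m+\alpha})$ for every $T<T_*$. If $T_*<\infty$, then $\|f(t)\|_m\to\infty$ as $t\uparrow T_*$.*

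**(b)** *If also $f_0\in D_p$, then*

$$
f\in C^1([0,T_*);X_p)\cap C([0,T_*);D_p)\cap C^1((0,T_*);X_m),
$$

*and (1) holds in $X_p$ at every $t\in[0,T_*)$.*

**(c)** *In the setting of (a), suppose that*

$$
k(x,y)\le k_1(1+x+y)^{\alpha+1}. \tag{2}
$$

*If $T_*<\infty$, then the mass $M(t)=\langle x,f(t)\rangle$ is unbounded on $[0,T_*)$. Moreover, $T_*=\infty$ if, for some constant $C$,*

$$
\text{(i)}\quad a(x)(n_0(x)-1)\le C(1+x)\qquad\text{or}\qquad\text{(ii)}\quad r(x)\le Cx .
$$

### 1.2 Previous results

Banasiak and Lamb [4, Theorems 3.1, 3.5 and 3.6] proved local well-posedness in $X_m$, classical regularity on $(0,T_*)$, and global existence under (i) or (ii). They use (H1), (H2), (H4) and the same range of $m$. In addition to local boundedness of $a$, they assume

- $a(x)\ge a_0x^{\gamma_0}$ for large $x$, with $a_0>0$ and $\gamma_0>\alpha$;
- for global existence, $k(x,y)\le C(1+x^\alpha+y^\alpha)$.

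These conditions imply (H3) and (2), so the Theorem contains all three of their results.

Their proof builds on the moment regularization of Bernard and Gabriel [5], on the case without growth [2], and on the discrete case [3]. I know of no other proof of their theorem. Later work on models with diffusion [8, 10] also rests on smoothing estimates that are singular at $t=0$. Weak solutions of a related model with growth are studied in [11].

### 1.3 What is new

The main contribution is the proof. We control $\alpha$ extra moments *in the mean over time*, rather than at each time. In $L^1$, this control follows from testing the equation with the weight. It comes with an arbitrarily large coefficient $\Lambda$, and each nonlinear term is absorbed by a suitable choice of $\Lambda$.

| Step | In [4] | Here |
|---|---|---|
| Gain of moments | Pointwise bounds for the adjoint semigroup, optimized over a cutoff | Testing with $w_s$ |
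| Local solution | A weakly singular Volterra equation | A contraction with integrable forcing |
| Differentiability | Fréchet remainders, a singular linear integral equation, the Gronwall–Henry inequality | The uniqueness estimate, applied to difference quotients |
| Global bound | Interpolation, induction over integer moments, a separate bound on the zeroth moment, approximation of the data | The mass bound and one linear inequality for $\Vert f\Vert_m$ |

As by-products, the gap $\gamma_0>\alpha$ is replaced by $x^\alpha=o(a(x))$, and (2) allows an extra power of growth. For $\alpha\le1$, condition (2) already follows from (H4).

Several ingredients are borrowed, and all of these are proved below.

- The resolvent bound in Lemma 2 and the use of an absorption term to obtain positivity follow [4].
- The passage from $m_0$ to every $s>1$ in Lemma 1 is due to [2, 3].
- Time-integrated bounds based on additivity of the $L^1$ norm are familiar from linear perturbation theory [12].
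- Absorbing coagulation into fragmentation in moment estimates goes back to [6, 7].
- Proving regularity by difference quotients is classical [9, §6.1].

### 1.4 Standard facts

Besides the contraction principle, the ordinary Gronwall inequality and basic Bochner integration, we use two textbook results.

**Hille–Yosida theorem** [9, §§1.3, 1.8]. Let $A$ be densely defined in $X_s$. Suppose that, for all large $\lambda$, the operator $\lambda-A$ has a positive inverse on $X_s$ of norm at most $(\lambda-\omega)^{-1}$. Then $A$ generates a positive $C_0$-semigroup.

**Duhamel's formula** [1, Proposition 3.1.16]. Let $A$ generate a $C_0$-semigroup on a Banach space $X$, and let $u_0\in X$ and $g\in L^1(0,T;X)$. Then

$$
u(t)=e^{tA}u_0+\int_0^te^{(t-\tau)A}g(\tau)\,d\tau
$$

is the only function $u\in C([0,T];X)$ such that, for all $t\in[0,T]$,

$$
\int_0^tu\,d\tau\in D(A),\qquad u(t)=u_0+A\int_0^tu\,d\tau+\int_0^tg\,d\tau . \tag{3}
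$$

We then say that *$u$ solves $u'=Au+g$ in $X$*. By (3), solutions can be translated in time and concatenated.

## 2. The linear equation

Throughout this section, $s$ is admissible. The formal adjoint of $G$ is

$$
L\phi(y)=r(y)\phi'(y)+a(y)\Big(\int_0^y\phi(x)b(x,y)\,dx-\phi(y)\Big).
$$

**Lemma 1 (Lyapunov inequality).** *There are $\theta\in(0,1)$ and $C_s>0$ such that, almost everywhere,*

$$
a(y)\int_0^yw_s(x)b(x,y)\,dx\le\theta\,(a(y)+C_s)\,w_s(y). \tag{4}
$$

*For every $\Lambda>0$ there is $\omega=\omega(s,\Lambda)>0$ such that*

$$
Lw_s\le\omega w_s-\Lambda w_{s+\alpha}. \tag{5}
$$

*Proof.* Put $\kappa=\min\{1,(s-1)/(m_0-1)\}$. Concavity of $\zeta\mapsto\zeta^\kappa$ gives $1-z^{s-1}\ge\kappa(1-z^{m_0-1})$ for $z\in[0,1]$. Set $z=x/y$ and integrate against the probability measure $y^{-1}xb(x,y)\,dx$ on $(0,y)$. This gives

$$
1-\frac{n_s(y)}{y^s}\ge\kappa\Big(1-\frac{n_{m_0}(y)}{y^{m_0}}\Big),
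$$

so $\sigma:=\limsup_{y\to\infty}n_s(y)/y^s<1$.

For each $\varepsilon>0$ we have $w_s(x)\le(1+\varepsilon)x^s+C(\varepsilon)$. Since $n_0(y)=o(y^s)$, it follows that

$$
\limsup_{y\to\infty}\frac1{w_s(y)}\int_0^yw_s(x)b(x,y)\,dx\le\sigma .
$$

Hence (4) holds for large $y$ with any fixed $\theta\in(\sigma,1)$. On the remaining bounded interval, its left side is at most $an_0w_s$, and $an_0$ is essentially bounded. This proves (4).

Since $rw_s'\le s\bar rw_s$, we obtain

$$
Lw_s\le\big(s\bar r+\theta C_s-(1-\theta)a\big)w_s .
$$

By (H3), $\Lambda w_\alpha-(1-\theta)a$ is bounded above, and (5) follows. ∎

By (4) and Tonelli's theorem, $\|Bu\|_s\le\theta\|(a+C_s)u\|_s$. Thus $G$ maps $D_s$ into $X_s$. Moreover,

$$
\langle\phi,Gu\rangle=\langle L\phi,u\rangle\qquad\text{for }u\in D_s,\quad\phi\in\{x,\ 1+x,\ w_s\}. \tag{6}
$$

This follows from Fubini's theorem and an integration by parts, provided the boundary terms vanish. The function $\phi ru$ vanishes at $0$. It has an integrable derivative, hence a limit at infinity. That limit is $0$, because $|\phi ru|/(1+x)\le\bar r|\phi u|$ is integrable.

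Let $V$ be any measurable function with $0\le V\le{\rm const}\cdot w_\alpha$. By (H3), $V\le{\rm const}\cdot(1+a)$. We need $V\ne0$ only to construct nonnegative solutions.

**Lemma 2.** *The operator $G-V$, with domain $D_s$, generates a positive $C_0$-semigroup on $X_s$.*

*Proof.* The domain contains $v/r$ for every $v\in C_c^1(0,\infty)$. These $v$ are dense in $L^1((w_s/r)\,dx)$, so $D_s$ is dense in $X_s$.

Let $\lambda\ge s\bar r+C_s$ and $q=\lambda+a+V$. For $g\in X_s$, the problem

$$
(ru)'+qu=g,\qquad(ru)(0+)=0 \tag{7}
$$

is solved by

$$
u(x)=Jg(x):=\frac1{r(x)}\int_0^x\exp\Big(-\int_y^x\frac qr\Big)g(y)\,dy .
$$

The solution is unique, since $|ru|$ is nonincreasing when $g=0$.

For $g\ge0$, multiply (7) by $w_s$ and integrate by parts over $(\varepsilon,1/\varepsilon)$. Drop the nonnegative boundary term at $1/\varepsilon$ and let $\varepsilon\to0$. The result is $\langle(q-s\bar r)w_s,Jg\rangle\le\|g\|_s$. Since $|Jg|\le J|g|$, we get

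$$
\|(a+C_s)Jg\|_s\le\|g\|_s\qquad\text{for all }g\in X_s .
$$

Together with (7), this shows that $J$ maps $X_s$ into $D_s$. It also gives $\|BJ\|\le\theta<1$. Therefore $\lambda-G+V=(I-BJ)J^{-1}$ has the positive bounded inverse $J\sum_{n\ge0}(BJ)^n$.

Finally, let $g\ge0$ and $u=(\lambda-G+V)^{-1}g\ge0$. By (6) and (5),

$$
\|g\|_s=\langle(\lambda+V)w_s-Lw_s,u\rangle\ge(\lambda-\omega(s,1))\|u\|_s .
$$

By positivity this bound extends to all $g$, and the Hille–Yosida theorem applies. ∎

Two consequences of (3) will be used freely.

- **Change of space.** A solution in $X_m$ is a solution in $X_p$, since $D_m\subset D_p$. By uniqueness, a solution in $X_p$ with $u_0\in X_m$ and $g\in L^1(0,T;X_m)$ is therefore a solution in $X_m$.
- **Change of $V$.** Multiplication by $V$ is bounded from $X_m$ to $X_p$. Hence, for $u\in C([0,T];X_m)$, the equations $u'=Gu+g$ and $u'=(G-V)u+(g+Vu)$ in $X_p$ are equivalent. In particular, the mild formulation of [4], which uses $V=\beta(1+x^\alpha)$, agrees with ours.

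For $0<T<\infty$ define the Banach space

$$
E_s=C([0,T];X_s)\cap L^1(0,T;X_{s+\alpha}),\qquad
\|u\|_{E_s}=\sup_{[0,T]}\|u\|_s+\int_0^T\|u\|_{s+\alpha}\,d\tau .
$$

The next lemma replaces moment regularization.

**Lemma 3.** *Let $u$ solve $u'=(G-V)u+g$ in $X_s$, with $u(0)=u_0\in X_s$ and $g\in L^1(0,T;X_s)$. Then $u\in E_s$. For every $\Lambda>0$, with $\omega=\omega(s,\Lambda)$,*

$$
e^{-\omega t}\|u(t)\|_s+\Lambda\int_0^te^{-\omega\tau}\|u\|_{s+\alpha}\,d\tau
\le\|u_0\|_s+\int_0^te^{-\omega\tau}\|g\|_s\,d\tau . \tag{8}
$$

*Proof.* By Duhamel's formula and positivity, $|u|$ is dominated by the solution with data $|u_0|$ and $|g|$. So it suffices to prove (8) when $u_0,g,u\ge0$.

The function $v=e^{-\omega t}u$ solves $v'=(G-V-\omega)v+e^{-\omega t}g$. Put $U=\int_0^tv\,d\tau$, so that $0\le U\in D_s$. Pairing (3) with $w_s$ and using (6) gives

$$
\|v(t)\|_s=\|u_0\|_s+\langle Lw_s-(V+\omega)w_s,U\rangle+\int_0^te^{-\omega\tau}\|g\|_s\,d\tau .
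$$

By (5) and Tonelli's theorem, the middle term is at most

$$
-\Lambda\langle w_{s+\alpha},U\rangle=-\Lambda\int_0^t\|v\|_{s+\alpha}\,d\tau .
$$

This proves (8). As an $X_{s+\alpha}$-valued function, $u$ is the a.e. limit of the continuous functions $\mathbf 1_{\{x<n\}}u$. It is therefore measurable, and $u\in E_s$. ∎

## 3. The coagulation term

Define the symmetric bilinear map

$$
Q(g,u)(x)=\frac12\int_0^xk(x-y,y)g(x-y)u(y)\,dy-\frac12\int_0^\infty k(x,y)\big(g(x)u(y)+u(x)g(y)\big)\,dy .
$$

Then $Kf=Q(f,f)$ and $Kf-Kg=Q(f+g,f-g)$. Since $w_s$ is increasing,

$$
\|Q(g,u)\|_s\le\frac32\iint k(x,y)\,w_s(x+y)\,|g(x)u(y)|\,dx\,dy .
$$

We have $w_p(x+y)\le w_p(x)w_p(y)$, $w_m(x+y)\le2^m(w_m(x)+w_m(y))$ and $w_\alpha\le w_m$. With (H4), these give a constant $c>0$ such that

$$
\begin{aligned}
\|Q(g,u)\|_p&\le c\|g\|_m\|u\|_{p+\alpha},\\
\|Q(g,u)\|_m&\le c\|g\|_m\|u\|_{m+\alpha}+c\|g\|_{m+\alpha}\|u\|_m .
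\end{aligned}\tag{9}
$$

In particular,

$$
\int_0^T\|Q(g,u)\|_s\,d\tau\le c\|g\|_{E_m}\|u\|_{E_s}\qquad\text{for }s\in\{p,m\}. \tag{10}
$$

The following estimate gives both uniqueness and differentiability.

**Lemma 4.** *Let $s\in\{p,m\}$, $g\in E_m$ with $\|g\|_{E_m}\le R$, and $z\in L^1(0,T;X_s)$. If $u\in E_s$ solves $u'=Gu+Q(g,u)+z$, then*

$$
\|u\|_{E_s}\le C(R,T)\Big(\|u(0)\|_s+\int_0^T\|z\|_s\,d\tau\Big).
$$

*For $s=p$ it suffices that $g\in C([0,T];X_m)$ with $\sup\|g\|_m\le R$.*

*Proof.* Apply (8) with $V=0$ and $\Lambda=1+cR$, and insert (9). The term containing $c\|g\|_m\|u\|_{s+\alpha}$ is finite and is absorbed by the left side. Thus

$$
Y(t)=e^{-\omega t}\|u(t)\|_s+\int_0^te^{-\omega\tau}\|u\|_{s+\alpha}\,d\tau
$$

satisfies

$$
Y(t)\le\|u(0)\|_s+\int_0^T\|z\|_s\,d\tau+c\int_0^t\|g\|_{m+\alpha}\,Y\,d\tau ,
$$

where the last term is absent if $s=p$. Gronwall's inequality gives the claim with $C(R,T)=2e^{\omega T+cR}$. ∎

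## 4. Proof of the Theorem

### (a) Uniqueness and local existence

Let $f_1,f_2$ be mild solutions on $[0,T]$ with the same initial value. Their difference $u$ belongs to $C([0,T];X_m)\subset E_p$ and solves $u'=Gu+Q(f_1+f_2,u)$ with $u(0)=0$. Lemma 4 with $s=p$ gives $u=0$.

For existence, take any $R>4\|f_0\|_m$ and set

$$
V=k_0Rw_\alpha,\qquad\Lambda=4(k_0+4c)R,\qquad T=\frac{\log2}{\omega(m,\Lambda)} .
$$

Equip $E_m$ with the equivalent norm

$$
N(f)=\max\Big\{\sup_{[0,T]}\|f\|_m,\ \Lambda\int_0^T\|f\|_{m+\alpha}\,d\tau\Big\},
$$

and consider the closed set $\mathcal B=\{f\in E_m:\ f\ge0,\ N(f)\le R\}$.

Put $F(f)=Kf+Vf$. For $f\in\mathcal B$, (H4) gives $\int k(x,y)f(t,y)\,dy\le V(x)$, so $F(f)\ge0$. For $f,g\in\mathcal B$, (9) gives

$$
\int_0^T\|F(f)-F(g)\|_m\,d\tau\le\frac{2cN(f+g)+k_0R}{\Lambda}\,N(f-g)\le\frac14N(f-g). \tag{11}
$$

Let $\Phi f$ be the solution of $u'=(G-V)u+F(f)$, $u(0)=f_0$, in $X_m$. It is nonnegative. Since $e^{\omega T}=2$ and $F(0)=0$, (8) and (11) give

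$$
N(\Phi f)\le2\Big(\|f_0\|_m+\frac R4\Big)\le R,\qquad N(\Phi f-\Phi g)\le\frac12N(f-g).
$$

So $\Phi$ has a fixed point in $\mathcal B$. Cancelling the terms with $V$ shows that it is a mild solution of (1).

Concatenating such solutions gives a maximal nonnegative solution on $[0,T_*)$, which belongs to $E_m$ on every compact subinterval. The existence time above depends only on $R$. Hence, if $T_*<\infty$ and $\|f(t_n)\|_m$ stayed bounded along a sequence $t_n\uparrow T_*$, restarting at $t_n$ for large $n$ would extend $f$ beyond $T_*$. This proves (a).

### (b) Classical regularity

Fix $T<T_*$. For small $h>0$ define, on $[0,T]$,

$$
u_h=\frac{f(\cdot+h)-f}{h},\qquad g_h=f(\cdot+h)+f .
$$

Both functions lie in $E_m\subset E_p$. By continuity of translations, $g_h\to2f$ in $E_m$. Because $K$ is quadratic, $u_h$ solves the linear equation

$$
u_h'=Gu_h+Q(g_h,u_h)
$$

with no remainder term.

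**Claim.** *Let $s\in\{p,m\}$. If $u_h(0)$ converges in $X_s$ as $h\downarrow0$, then $f\in C^1([0,T];X_s)$ and $f'\in E_s$.*

Indeed, Lemma 4 shows that $u_h$ is bounded in $E_s$ for small $h$. Apply the lemma again to $u_h-u_\eta$, with $g=g_h$ and $z=Q(g_h-g_\eta,u_\eta)$. By (10),

$$
\|u_h-u_\eta\|_{E_s}\le C\big(\|u_h(0)-u_\eta(0)\|_s+\|g_h-g_\eta\|_{E_m}\big)\longrightarrow0\qquad(h,\eta\downarrow0).
$$

So $u_h$ converges to some $u$ in $E_s$. Passing to the limit in

$$
\int_0^tu_h\,d\tau=\frac1h\int_t^{t+h}f\,d\tau-\frac1h\int_0^hf\,d\tau
$$

gives $f(t)=f_0+\int_0^tu\,d\tau$. This proves the Claim.

Now let $f_0\in D_p$. Since $Kf$ is continuous in $X_p$,

$$
u_h(0)=\frac{S(h)f_0-f_0}h+\frac1h\int_0^hS(h-\tau)Kf(\tau)\,d\tau\longrightarrow Gf_0+Kf_0\quad\text{in }X_p .
$$

The Claim with $s=p$ gives $f\in C^1([0,T];X_p)$ and $f'\in L^1(0,T;X_m)$.

Thus $f-f_0$ is the indefinite Bochner integral of an $X_m$-valued function. By Lebesgue's differentiation theorem, $f$ is differentiable in $X_m$ at almost every $t_0\in(0,T)$. For such $t_0$, the Claim with $s=m$ applies to the solution $f(t_0+\cdot)$ and gives $f\in C^1([t_0,T];X_m)$. Since $t_0$ can be arbitrarily small, $f\in C^1((0,T];X_m)$.

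Finally, (3) gives, for each $t\in[0,T]$,

$$
G\Big(\frac1h\int_t^{t+h}f\,d\tau\Big)=u_h(t)-\frac1h\int_t^{t+h}Kf\,d\tau\longrightarrow f'(t)-Kf(t)\quad\text{in }X_p .
$$

The generator $G$ is closed, so $f(t)\in D_p$ and $Gf(t)=f'(t)-Kf(t)$. The right side is continuous in $X_p$, hence $f\in C([0,T];D_p)$. As $T<T_*$ was arbitrary, this proves (b).

### (c) Global existence

By (a) and (10), $Kf\in L^1(0,T;X_m)$ for every $T<T_*$. Hence $f$ satisfies (3) in $X_m$, and we may test it directly. For $\phi\in\{x,1+x,w_m\}$, (6) gives

$$
\langle\phi,f(t)\rangle=\langle\phi,f_0\rangle+\Big\langle L\phi,\int_0^tf\,d\tau\Big\rangle+\int_0^t\langle\phi,Kf\rangle\,d\tau . \tag{12}
$$

At almost every time $f\in X_{m+\alpha}$. At those times, Fubini's theorem and the symmetry of $k$ give

$$
\langle\phi,Kf\rangle=\iint_{0<y<x}\big(\phi(x+y)-\phi(x)-\phi(y)\big)k(x,y)f(x)f(y)\,dx\,dy . \tag{13}
$$

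**The mass controls the norm.** For $y<x$, the mean value theorem and (2) give

$$
\big(w_m(x+y)-w_m(x)\big)k(x,y)\le mk_1\,y\,w_{m+\alpha}(x+y)\le c_1\,y\,w_{m+\alpha}(x),
$$

where $c_1=2^{m+\alpha}mk_1$. Dropping the term $-w_m(y)$ in (13), we obtain

$$
\langle w_m,Kf(t)\rangle\le c_1M(t)\,\|f(t)\|_{m+\alpha}.
$$

Suppose that $M\le\bar M$ on $[0,T_*)$. Use (12) with $\phi=w_m$, and (5) with $\Lambda=1+c_1\bar M$. The coagulation term is absorbed, leaving

$$
\|f(t)\|_m\le\|f_0\|_m+\omega\int_0^t\|f\|_m\,d\tau .
$$

Thus $\|f(t)\|_m\le e^{\omega t}\|f_0\|_m$, and $T_*=\infty$ by (a).

**The mass cannot blow up under (i) or (ii).** We have $Lx=r$ and $L1=a(n_0-1)$. Take $\phi=1+x$ in case (i) and $\phi=x$ in case (ii). In both cases $L\phi\le C'\phi$ for some constant $C'>0$, and $\langle\phi,Kf\rangle\le0$ by (13). Then (12) and Gronwall's inequality give

$$
M(t)\le\langle\phi,f(t)\rangle\le e^{C't}\langle\phi,f_0\rangle .
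$$

If $T_*$ were finite, $M$ would be bounded on $[0,T_*)$, contradicting the previous step. Hence $T_*=\infty$. ∎

## 5. An example

Take $r(x)=x$, $a(x)=x\log(2+x)$, $b(x,y)=2/y$ for $x<y$, and $k(x,y)=xy$. The Theorem applies with $\alpha=1$ and $l=0$. It gives global solutions in $X_m$ for every $m>2$, which are classical when $f_0\in D_{m-1}$. For this coagulation kernel, the global theorem of [4] requires $a(x)\ge a_0x^{\gamma_0}$ with $\gamma_0>2$.

The integrable smoothing bound used in [4] is false in this example. By the proof of Lemma 2, the resolvent of $G$ dominates that of $u\mapsto-(xu)'-au$. So $S(t)$ dominates damped transport along $x\mapsto xe^t$, and

$$
\|S(t)\|_{X_p\to X_{p+1}}\ge\sup_{x>0}\,x\,e^{-t\,a(xe^t)} .
$$

Choosing $x=1/(t\log(1/t))$ shows that, for small $t$, this norm is at least a positive multiple of $1/(t\log(1/t))$. That function is not integrable at $0$. The time-integrated estimate (8) nevertheless holds.
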